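\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title{Large time behavior of the Burgers-Hilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite energy entropy solution of the Burgers-Hilbert equation on the line converges to zero as $t\to\infty$, in $L^2$ and in $L^\infty$, on each half-line $x<At^{1/3}$. We assume no smallness, regularity or localization, and the limit is taken along all times. The effect is nonlinear, since all solutions of the linearized equation are periodic in time. For integrable data the half-line extends almost to $t^{1/2}$, and for localized data the decay is algebraic. For data of amplitude $\epsilon$ and any fixed profile, the decay sets in by times of order $\epsilon^{-2}$. We also prove that there are no solitary waves. The proof uses a monotonicity formula which shows that energy travels only to the right, a localized version of it which holds across shocks, and an almost conservation law for the low frequencies.
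\end{abstract}

\maketitle

\section{Introduction}
We study the Burgers-Hilbert (BH) equation on the real line,
\begin{equation}\label{eq:BH}
\partial_tu+u\partial_xu=H[u],\qquad u(x,0)=u_0(x),
\end{equation}
where
\[
H[g](x):=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{g(y)}{x-y}\,dy,\qquad \Lambda:=H\partial_x=|\partial_x|.
\]
Smooth solutions conserve $\int u^2\,dx$, which we call the energy. They also conserve the Hamiltonian $\int(\frac16u^3+\frac12u\Lambda^{-1}u)\,dx$ when it is finite.

The equation goes back to Marsden and Weinstein \cite{MW}. Biello and Hunter \cite{BH} identified it as a model for Hamiltonian waves of constant frequency, and in particular for waves on a vorticity discontinuity in a planar ideal fluid; see \cite{HMSZ} for a rigorous approximation theorem. The linearized equation is solved by $u_0\cos t+H[u_0]\sin t$. In the linear theory, therefore, $u^2+H[u]^2$ is independent of time at every point, and a disturbance oscillates in place forever.

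Much is known on bounded time intervals. Smooth data of size $\epsilon$ stay smooth for a time of order $\epsilon^{-2}$ \cite{HI,HITW}. Suitable large data blow up \cite{CCG,SW}, and Yang \cite{Y} constructed an open set of data forming an asymptotically self-similar shock. Bressan and Nguyen \cite{BN} continued solutions past all singularities by constructing a global entropy solution for each $u_0\in L^2(\R)$. Solutions with a single shock are described in \cite{BZ}, and uniqueness of entropy solutions is proved in the recent preprint \cite{DN}.

These works leave open what becomes of a solution as $t\to\infty$. On the circle there are smooth traveling waves of arbitrarily small amplitude, see \cite{CCZ}, so the Hilbert transform can prevent both shocks and decay. We show that on the line the zero solution attracts every solution locally. Precise statements are in Section \ref{sec:results}.

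\begin{theorem}[Rough statement of the main result]
Every entropy solution of the BH equation with $u_0\in L^2(\R)$ tends to zero as $t\to\infty$, in $L^2$ and in $L^\infty$, on each half-line $x<At^{1/3}$. All of its energy is either dissipated or carried to $+\infty$. There are no solitary waves.
\end{theorem}

The reason is the following identity, valid for smooth solutions with zero mean and $xu\in L^2$:
\begin{equation}\label{eq:virial}
\frac{d}{dt}\int_\R\Big(\frac12xu^2+\frac13H[u]^3\Big)dx=\frac1{12\pi}\iint_{\R^2}\frac{(u(x)-u(y))^4}{(x-y)^2}\,dx\,dy.
\end{equation}
It has no remainder, so it is useful for data of any size. We use only its localized form, Proposition \ref{prop:mono}.

\begin{remark}[Comparison to existing results and methods]
Virial estimates are a standard way to prove local decay for dispersive equations; see \cite{MP} for KdV type equations and \cite{FLMP} for the Benjamin-Ono equation. In the $L^2$ virial identities of those equations the linear flow produces a coercive quadratic term. For the BH equation the group velocity vanishes and there is no such term. The cubic term $\frac13\int u^3$ has no sign, and coercivity first appears at fourth order.

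The cubic correction in \eqref{eq:virial} follows the normal form and modified energy methods of \cite{HI,HITW}, which were used there for small smooth solutions. The right side of \eqref{eq:virial} is the counterpart on the line of the Hamiltonian of the cubic asymptotic equation of \cite{BH}, in the form found by Constantin, Dritschel and Germain \cite{CDG}. A quadratic double-difference integral with a sign is the basis of the blowup proof in \cite{CCG}.
\end{remark}

\begin{remark}[The difficulties]
There are two obstacles to using \eqref{eq:virial}. First, it fails once a shock has formed, because its right side is infinite for a function with a jump. We apply it to a mollified solution and bound the error by the energy dissipation, with a logarithmic loss.

Second, localizing at scale $L$ creates errors which are as large as the main term at wavelengths comparable to $L$. For $L^2$ data these errors are small only if $L\gg t^{1/3}$, while the main term forces decay only if $L\ll t^{1/3}$. We close this gap by proving that the energy at wavelengths of order $t^{1/3}$ tends to zero locally.
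\end{remark}

\begin{remark}[What remains open]
We do not prove decay on the whole line. In particular, we exclude solitary waves but not unsteady localized structures which travel at a positive speed without dissipation. We also do not claim that the rate in Theorem \ref{thm:loc} is optimal.
\end{remark}

\subsection{Strategy of the proof}
We localize with the Poisson kernel of a point $a+iL$ in the upper half-plane. Commutators with $H$ can then be computed by evaluating holomorphic functions.

\textbf{Step 1:} From the entropy condition we derive a pointwise bound and a bound on the third moment of increments.

\textbf{Step 2:} We prove that the energy to the left of $a$ is almost decreasing, at a rate given by the quartic form in \eqref{eq:virial}. All other cubic terms oscillate and are integrated by parts in time.

\textbf{Step 3:} We prove that a localized $\dot H^{-1/2}$ norm is almost conserved. Its flux is controlled by Step 2, and it controls the errors of Step 2 in turn.

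\textbf{Step 4:} We find one time at which little energy lies to the left of $At^{1/3}$, and we propagate this forward by Step 2.

\subsection{Paper outline}
Section \ref{sec:setup} introduces the localized variables and Section \ref{sec:results} states the results. Sections \ref{sec:entropy} to \ref{sec:proofs} carry out Steps 1 to 4. Solitary waves are treated at the end of Section \ref{sec:proofs}. Appendix \ref{ap:hardy} lists the facts on Hardy spaces that we use.

\section{Localized variables}\label{sec:setup}
Following \cite{BN}, an \emph{entropy solution} is a function $u\in C([0,\infty);L^2(\R))$ such that for all $k\in\R$,
\[
\partial_t|u-k|+\partial_x\Big(\sgn(u-k)\frac{u^2-k^2}{2}\Big)\le\sgn(u-k)H[u]
\]
in the sense of distributions. One exists for every $u_0\in L^2(\R)$ \cite{BN}. We do not use uniqueness.

The equation is invariant under $u\mapsto\lambda u(x/\lambda,t)$, which multiplies the energy by $\lambda^3$. \emph{In all proofs we therefore assume $\|u_0\|_{L^2}\le1$.} Implicit constants are absolute unless stated otherwise.

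For a real function or finite measure $g$, let
\[
\cC[g](\zeta):=\frac1{\pi i}\int_\R\frac{g(x)\,dx}{x-\zeta},\qquad\Im\zeta>0.
\]
Its real part is the Poisson integral of $g$. For $g\in L^p$, $1<p<\infty$, its boundary value is $g+iH[g]$. We write $v:=H[u]$ and $f:=\cC[u]=u+iv$.

Given $a\in\R$ and $L\ge2$, we put
\[
X:=\frac{x-a}{L},\qquad U(X,t):=u(x,t),\qquad V:=H[U],\qquad F:=\cC[U].
\]
Then $\partial_tU+L^{-1}\partial_X(U^2/2)=V$. A prime denotes a derivative in $X$ or $\zeta$, and a dot a derivative in $t$. The weights and weighted norms are
\[
P(X):=\frac1{\pi(1+X^2)},\qquad\phi(X):=\int_X^\infty P,\qquad\av{g}:=\int_\R gP\,dX,\qquad|g|_p:=\av{|g|^p}^{1/p}.
\]
Note that $|P'|\le P$. With $\Phi(\zeta):=\int_i^\zeta F$, we define four functions of time:
\begin{align*}
\cM_{a,L}&:=L\int_\R\phi|F|^2\,dX=\int_\R\phi\Big(\frac{x-a}{L}\Big)|f|^2\,dx,& Q_{a,L}&:=\av{|F|^4},\\
\cD_{a,L}&:=\iint_{\R^2}P(X)\frac{(U(X)-U(Y))^4}{L^{-2}+(X-Y)^2}\,dX\,dY,&\cE_{a,L}&:=L^2\av{\Im(\overline\Phi F)}.
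\end{align*}
Here $\cM$ measures the energy to the left of $a$, and $\cE$ is a localized version of $\int u\Lambda^{-1}u$. We omit the subscripts when $a$ and $L$ are fixed.

\section{Main results}\label{sec:results}

\begin{theorem}[Main result]\label{thm:main}
Let $u$ be an entropy solution of \eqref{eq:BH} with $u_0\in L^2(\R)$. For every $A\in\R$,
\[
\lim_{t\to\infty}\int_{-\infty}^{At^{1/3}}\big(u^2+H[u]^2\big)(x,t)\,dx=0,\qquad\lim_{t\to\infty}\|u(\cdot,t)\|_{L^\infty(-\infty,At^{1/3})}=0.
\]
\end{theorem}

In particular $u(\cdot,t)\rightharpoonup0$ in $L^2$, and no nonzero solution is stationary, periodic or recurrent in $L^2$. The convergence is uniform in the amplitude on the time scale of \cite{BH,HI}.

\begin{corollary}[Small amplitudes]\label{cor:small}
Let $u_0\in L^2(\R)$, and let $u^\epsilon$ be an entropy solution with datum $\epsilon u_0$. For every $A\in\R$,
\[
\lim_{\tau\to\infty}\ \sup_{0<\epsilon\le1}\ \epsilon^{-2}\int_{-\infty}^{A\tau^{1/3}}u^\epsilon(x,\tau\epsilon^{-2})^2\,dx=0.
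\]
\end{corollary}

\begin{theorem}[Localized data]\label{thm:loc}
Let $u$ be an entropy solution. If $u_0\in L^1\cap L^2$, then Theorem \ref{thm:main} holds with $At^{1/3}$ replaced by any $\lambda(t)=o(\sqrt{t/\log t})$. If $(1+|x|)u_0\in L^2$, then for $t\ge2$,
\[
\int_{-\infty}^{t^{2/9}}\big(u^2+H[u]^2\big)(x,t)\,dx\le C(u_0)\,t^{-1/9}\log^2t.
\]
\end{theorem}

The last two results concern the region further to the right.

\begin{theorem}[Sublinear regions]\label{thm:sub}
Let $u$ be an entropy solution with $u_0\in L^2(\R)$, and let $\lambda(t)=o(t)$ be nondecreasing. Then
\[
\lim_{T\to\infty}\frac1T\int_1^T\|u(\cdot,t)\|_{L^\infty(-\infty,\lambda(t))}\,dt=0.
\]
\end{theorem}

\begin{theorem}[No solitary waves]\label{thm:sol}
If $\psi\in L^2(\R)$, $c\in\R$ and $\psi(x-ct)$ is an entropy solution, then $\psi=0$.
\end{theorem}

\section{Estimates from the entropy condition}\label{sec:entropy}

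\subsection{A pointwise bound}
The solutions constructed in \cite{BN} are bounded at positive times. We need a local bound which is uniform in time and holds for every entropy solution.

\begin{lemma}\label{lem:point}
We have $\|u(\cdot,t)\|_{L^2}\le1$ for all $t$, $\|u(\cdot,t)\|_{L^\infty}\lesssim t^{-2/3}$ for $0<t\le1$, and
\begin{equation}\label{eq:point}
|u(x,t)|\lesssim\|u(\cdot,t)\|_{L^2(x-1,x+1)}^{1/3}\qquad\text{for $t\ge1$ and a.e. }x.
\end{equation}
Moreover, $\mu:=uv-\partial_t(u^2/2)-\partial_x(u^3/3)$ is a nonnegative measure on $\R\times(0,\infty)$, and its mass on $\R\times(t_1,t_2)$ is $\frac12\|u(t_1)\|_{L^2}^2-\frac12\|u(t_2)\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Fix $t>0$ and $0<h\le t^{4/3}$. Let $K:=\sup_{s\le t}\|u(s)\|_{L^2}$ and $\tau:=h^{3/4}$. For $s\in[t-\tau,t]$ let $\gamma(s):=h(s-t+\tau)^2/\tau^2$. The function $\tilde u(x,s):=u(x+\gamma(s),s)-\dot\gamma(s)$ is an entropy solution of the Burgers equation with source $v(x+\gamma,s)-\ddot\gamma$. It equals $u$ at $s=t-\tau$.

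Kruzhkov's doubling argument \cite{K} needs only local integrability of the flux and the sources. It gives
\[
\partial_s(\tilde u-u)_++\partial_x\Big((\tilde u-u)_+\frac{\tilde u+u}2\Big)\le\big(v(x+\gamma,s)-v(x,s)-\ddot\gamma\big)_+\le\frac{|v(x+\gamma,s)-v(x,s)|^2}{4\ddot\gamma}.
\]
The flux is bounded in $L^1+L^2$, so we may integrate over $\R\times[t-\tau,t]$. Since $\ddot\gamma=2h^{-1/2}$ and $\dot\gamma(t)=2h^{1/4}$, we get
\[
\int_\R\big(u(x+h,t)-u(x,t)-2h^{1/4}\big)_+dx\le\tfrac12K^2h^{5/4}.
\]
Hence for every $x$,
\begin{equation}\label{eq:oneside}
\frac1h\int_x^{x+h}u(y,t)\,dy-\frac1h\int_{x-h}^xu(y,t)\,dy\le\big(2+\tfrac12K^2\big)h^{1/4}.
\end{equation}
Summing this over the lengths $h/2,h/4,\dots$, we find at every Lebesgue point
\[
\frac1h\int_x^{x+h}u-C_Kh^{1/4}\le u(x,t)\le\frac1h\int_{x-h}^xu+C_Kh^{1/4}.
\]
Therefore
\begin{equation}\label{eq:pointh}
|u(x,t)|\le h^{-1/2}\|u(\cdot,t)\|_{L^2(x-h,x+h)}+C_Kh^{1/4}.
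\end{equation}

So $u$ is bounded on compact subintervals of $t>0$, and every convex entropy is admissible there. This gives $\mu\ge0$. The formula for its mass follows from $\int uv\,dx=0$, and it shows that $K\le1$. Finally, in \eqref{eq:pointh} take $h=t^{4/3}$ if $t\le1$, and $h=\|u(\cdot,t)\|_{L^2(x-1,x+1)}^{4/3}$ if $t\ge1$.
\end{proof}

\subsection{Equations in the localized variables}
We keep the letter $\mu$ for the rescaled measure. Thus
\begin{equation}\label{eq:energy}
\partial_t\frac{U^2}2+\frac1L\partial_X\frac{U^3}3=UV-\mu,\qquad\|U\|_{L^2}^2\le\frac1L,\qquad\mu\big(\R\times(0,\infty)\big)\le\frac1L.
\end{equation}
For $t\ge1$ we have $|U|\lesssim1$, and $Q\lesssim1/L$ because $H$ is bounded on $L^4$.

If $|\eta''|\le K$ on the range of $U$, then both $KU^2/2\pm\eta(U)$ are convex entropies. Hence
\begin{equation}\label{eq:prod}
\big|\partial_t\eta(U)+L^{-1}\partial_Xq(U)-\eta'(U)V\big|\le K\mu,\qquad\text{where }q'(s)=s\eta'(s).
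\end{equation}

Let $\Theta:=\cC[U^2]$ and $\Xi:=\Theta-F^2/2=\cC[|F|^2/2]$. Since $\cC[V]=-iF$ and $\cC[2UV]=-iF^2$, in the open upper half-plane we have
\begin{equation}\label{eq:holo}
\partial_tF=-iF-\frac1{2L}\Theta',\qquad\partial_t\Xi=\frac1{2L}F\Theta'-\frac2{3L}\cC[U^3]'-2\cC[\mu].
\end{equation}

\subsection{Increments}
The next lemma uses the modified K\'arm\'an-Howarth-Monin identity of Goldman, Josien and Otto \cite{GJO}.

\begin{lemma}\label{lem:incr}
Let $\delta:=L^{-15}$. For $|h|\le\delta$,
\[
S(h):=\int_1^{L^5}|U(\cdot+h,t)-U(\cdot,t)|_3^3\,dt\lesssim\delta.
\]
\end{lemma}

\begin{proof}
Let $W:=U(X+h,t)-U(X,t)$ and $Z:=V(X+h,t)-V(X,t)$. The function $\frac12(U_2-U_1)|U_2-U_1|$ has second derivative bounded by $1$ in each variable. Apply \eqref{eq:prod} to it in $U_1=U(X,t)$ and in $U_2=U(X+h,s)$. Add the results and let $s\to t$, using continuity in $L^2$. This gives, as distributions in $(X,h,t)$,
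\[
\partial_t\frac{W|W|}2+\frac1L\partial_X\Big(\frac{UW|W|}2+\frac{|W|^3}6\Big)+\frac1L\partial_h\frac{|W|^3}6\le|W|Z+\mu(X,t)+\mu(X+h,t).
\]
Multiply by $P$, and integrate over $X\in\R$, $t\in[1,L^5]$ and increments between $0$ and $h\in(0,\delta]$. We have $|W|_2+|Z|_2\lesssim L^{-1/2}$ and $|U|\lesssim1$. Using \eqref{eq:energy} and H\"older's inequality, we obtain for $S^*:=\sup_{0\le h\le\delta}S(h)<\infty$ that
\[
S^*\lesssim\delta+\delta L^{1/2}\sup_{0\le h\le\delta}\int_1^{L^5}|W|_3\,dt\lesssim\delta+\delta L^4(S^*)^{1/3}.
\]
Thus $S^*\lesssim\delta+\delta^{3/2}L^6\lesssim\delta$. Negative $h$ follow by translation, since $P(X+h)\lesssim P(X)$.
\end{proof}

We write $U_\delta,V_\delta,F_\delta$ for the convolutions in $X$ with a standard nonnegative mollifier supported in $[-\delta,\delta]$. This convolution is bounded for each norm $|\cdot|_p$.

\section{The monotonicity formula}\label{sec:mono}
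Fix $a$, $L$ and $1\le t_1<t_2$, and put
\[
\cR:=\frac1L\Big(1+\int_{t_1}^{t_2}Q\,dt\Big).
\]
We call a function $N(t)$ \emph{negligible} if $|\int_{t_1}^{t_2}N\,dt|\lesssim\cR$. Integration in time gives the following criterion.

\begin{lemma}\label{lem:osc}
Suppose that $N$ is continuous, $|N|\lesssim1/L$ and $\dot N=-ikN+Z+\nu$. Here $k$ is a nonzero integer, $Z$ is negligible, and $\nu$ is a measure on $[t_1,t_2]$ of total variation $\lesssim\cR$. Then $N$ is negligible.
\end{lemma}

\subsection{The oscillating terms}

\begin{lemma}\label{lem:B}
Let $B:=\int_{i\infty}^iF\,\Xi'\,d\zeta$, integrated along the imaginary axis. The functions $F(i)^3$, $F_\delta(i)^3$ and $B$ are $O(L^{-3/2})$ for all $t\ge0$, and they are negligible.
\end{lemma}

\begin{proof}
The size bounds follow from $|F(iy)|\lesssim(Ly)^{-1/2}$ and $|\Xi'(iy)|\lesssim L^{-1}y^{-2}$. By \eqref{eq:holo},
\[
\frac d{dt}F(i)^3=-3iF(i)^3+O(Q/L),
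\]
and the same holds for $F_\delta$. So Lemma \ref{lem:osc} applies to the first two functions. For the third,
\[
\dot B=-iB+\frac1L\int_{i\infty}^i\Big(-\frac12\Theta'\Xi'+\frac12F(F\Theta')'-\frac23F\,\cC[U^3]''\Big)d\zeta-2\int_{i\infty}^iF\,\cC[\mu]'\,d\zeta.
\]
The last term has total variation $\lesssim1/L$ by \eqref{eq:energy}. Let $b(y):=\int_\R|F(ys)|^3P(s)\,ds$. By the Poisson formula and H\"older's inequality, at $\zeta=iy$,
\[
|F|+y|F'|\lesssim b^{1/3},\qquad y|\Theta'|+y|\Xi'|+y^2|\Theta''|\lesssim b^{2/3},\qquad y^2|\cC[U^3]''|\lesssim b.
\]
So the first integrand is $O(y^{-2}b^{4/3})$. A change of variables gives
\[
\int_1^\infty|F(ys)|^4\,\frac{dy}{y^2}\lesssim\big(|s|+|s|^{-1}\big)Q.
\]
By Minkowski's inequality,
\[
\Big(\int_1^\infty b^{4/3}\,\frac{dy}{y^2}\Big)^{3/4}\lesssim Q^{3/4}\int_\R\big(|s|+|s|^{-1}\big)^{3/4}P(s)\,ds\lesssim Q^{3/4}.
\]
Hence Lemma \ref{lem:osc} applies to $B$.
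\end{proof}

\subsection{The quartic term}
Let $g_2$ be real, with all derivatives in $L^2$, and let $G=g_1+i\tilde g_1$ be bounded and holomorphic in the upper half-plane. By Lemma \ref{lem:hardy}(1), $\av{G\,\cC[g_2]'}=G(i)\,\cC[g_2]'(i)$. Also $|\cC[g_2]'(i)|\le|g_2|_1$. Taking real parts, we get
\begin{equation}\label{eq:swap}
\av{\tilde g_1\Lambda g_2}=\av{g_1g_2'}+O\big(|G|_1|g_2|_1\big),\qquad\text{and in particular }|\av{\Lambda g_2}|\le|g_2|_1.
\end{equation}

\begin{lemma}\label{lem:quartic}
Let $U$ be any real function with all derivatives in $L^2$, and let $V=H[U]$ and $F=U+iV$. Then
\[
-\frac12\av{V^2\Lambda(U^2)}=\frac1{12\pi}\iint_{\R^2}P(X)\frac{(U(X)-U(Y))^4}{(X-Y)^2}\,dX\,dY+O\big(|F|_4^4\big).
\]
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to $O(|F|_4^4)$. Since $V'=\Lambda U$ and $|P'|\le P$, integration by parts gives $\av{V(U^3)'}\simeq-\av{U^3\Lambda U}$. Apply \eqref{eq:swap} with $(G,g_2)=(-iF^2,U^2)$ and with $(G,g_2)=(iF,U^3)$:
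\begin{align}
\av{(V^2-U^2)\Lambda(U^2)}&\simeq\av{2UV(U^2)'}\simeq-\tfrac43\av{U^3\Lambda U},\label{eq:q1}\\
\av{U\Lambda(U^3)}&\simeq-\av{V(U^3)'}\simeq\av{U^3\Lambda U}.\label{eq:q2}
\end{align}
The formula $\Lambda g(X)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{g(X)-g(Y)}{(X-Y)^2}\,dY$ gives
\[
\frac1\pi\int_\R\frac{(U(X)-U(Y))^4}{(X-Y)^2}\,dY=4U^3\Lambda U-6U^2\Lambda(U^2)+4U\Lambda(U^3)-\Lambda(U^4).
\]
By \eqref{eq:q2} and \eqref{eq:swap}, the average of the right side is $\simeq8\av{U^3\Lambda U}-6\av{U^2\Lambda(U^2)}$. By \eqref{eq:q1}, this is $\simeq-6\av{V^2\Lambda(U^2)}$.
\end{proof}

Without the weight $P$ all errors in this computation vanish. Together with $\int u^3=3\int uv^2$, this gives \eqref{eq:virial}.

\subsection{Monotonicity for entropy solutions}

\begin{proposition}\label{prop:mono}
There are absolute constants $c,C>0$ such that for $1\le t_1<t_2\le L^5$,
\begin{equation}\label{eq:mono}
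\cM(t_2)+\frac cL\int_{t_1}^{t_2}\cD\,dt\le\cM(t_1)+\frac CL\Big(\log L+\int_{t_1}^{t_2}Q\,dt\Big).
\end{equation}
Moreover, $\cM(1)\le\cM(0)+C/L$.
\end{proposition}

\begin{proof}
Let $J:=\int_\R\phi F^2\,dX$. The primitive $\int_{-\infty}^XF^2$ vanishes at both ends of the line and extends to a bounded holomorphic function. Integration by parts and the Poisson formula give
\begin{equation}\label{eq:J}
J=\int_{i\infty}^iF^2\,d\zeta.
\end{equation}
By \eqref{eq:holo}, $\dot J=-2iJ-L^{-1}(B+F(i)^3/3)$. By \eqref{eq:energy},
\[
\frac d{dt}\int_\R\phi\,\frac{U^2}2\,dX\le-\frac1{3L}\av{U^3}+\frac12\Im J.
\]
Since $\frac14|F|^2=\frac12U^2-\frac14\Re F^2$, the terms with $\Im J$ cancel in $\dot\cM$, and
\begin{equation}\label{eq:Mdot}
\frac14\dot\cM\le-\frac13\av{U^3}+\frac14\Re\Big(B+\frac13F(i)^3\Big).
\end{equation}
For $t\le1$ the right side is $O(t^{-2/3}/L)$ by Lemmas \ref{lem:point} and \ref{lem:B}. This proves the last assertion.

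On $[t_1,t_2]$ the last term of \eqref{eq:Mdot} is negligible. So is $\av{U^3-U_\delta^3}$, because its time integral is $O(L^{10/3}\delta^{1/3})$ by Lemma \ref{lem:incr}. It remains to bound $\int\av{U_\delta^3}\,dt$ from below.

Let $r:=\frac12((U^2)_\delta-U_\delta^2)$. Then
\[
\partial_tV_\delta=-U_\delta-\frac1{2L}\Lambda(U_\delta^2)-\frac1L\Lambda r.
\]
Multiply by $V_\delta^2$, average, and use $\av{U_\delta^3-3U_\delta V_\delta^2}=\Re F_\delta(i)^3$. This gives
\begin{equation}\label{eq:cubic}
\frac13\av{U_\delta^3}=\frac13\Re F_\delta(i)^3-\frac13\frac d{dt}\av{V_\delta^3}-\frac1{2L}\av{V_\delta^2\Lambda(U_\delta^2)}-\frac1L\av{V_\delta^2\Lambda r}.
\end{equation}
We integrate the four terms in time. The first is negligible by Lemma \ref{lem:B}.

The function $V_\delta$ is the convolution of $U$ with a kernel bounded by $C/(\delta+|X|)$. Hence $\|V_\delta\|_{L^\infty}\lesssim\log L$, and the second term contributes $O(\log L/L)$.

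For the third term we apply Lemma \ref{lem:quartic} to $U_\delta$. We have
\[
\int_\R\frac{P(X)\,dX}{L^{-2}+(X-Y)^2}\lesssim LP(Y).
\]
So the double integral for $U_\delta$ in that lemma is at least $\frac1{27}\cD-CL|U-U_\delta|_4^4$. By Lemma \ref{lem:incr}, $\int|U-U_\delta|_4^4\,dt\lesssim\delta$. The third term therefore contributes at least $\frac cL\int\cD\,dt-C\cR$.

For the fourth term we apply \eqref{eq:swap} with $\tilde g_1=V_\delta^2$, $g_1=\av{H[V_\delta^2]}-H[V_\delta^2]$ and $g_2=r$. By Lemma \ref{lem:hardy}(2), $|g_1|_2+|r|_2\lesssim Q^{1/2}$. An integration by parts then gives
\[
\av{V_\delta^2\Lambda r}=\av{r\Lambda(V_\delta^2)}+O(Q).
\]
Using Lemma \ref{lem:hardy}(2) twice, with the second part of \eqref{eq:swap} for the averages, we get
\[
|\Lambda(V_\delta^2)|_3\lesssim|V_\delta V_\delta'|_3+1\lesssim\log L\,\big(|U_\delta'|_3+1\big).
\]
Now $|r|$ is bounded by an average of $|U(\cdot+h)-U|^2$ over $|h|\le\delta$. Likewise $\delta|U_\delta'|$ is bounded by a constant times an average of $|U(\cdot+h)-U|$. Lemma \ref{lem:incr} and H\"older's inequality give
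\[
\int_{t_1}^{t_2}|r|_{3/2}\,|\Lambda(V_\delta^2)|_3\,dt\lesssim\log L\cdot\delta^{2/3}\big(\delta^{-2/3}+L^{5/3}\big)\lesssim\log L.
\]
So the fourth term contributes $O(\cR+\log L/L)$. Inserting these bounds in \eqref{eq:Mdot} proves \eqref{eq:mono}.
\end{proof}

\section{Bounds on the low frequencies}\label{sec:low}

\subsection{Coercivity of $\cE$}
Let
\[
g(\zeta):=\frac{\Phi(\zeta)}{\zeta-i}=\int_0^1F\big(i+s(\zeta-i)\big)\,ds,\qquad\text{so that}\quad F=g+(\zeta-i)g'.
\]
Minkowski's inequality shows that $g$ lies in the Hardy space of the half-plane, with $\|g\|_{L^2}\le2\|F\|_{L^2}$. It follows that $\|g'\|_{L^2}\le3\|F\|_{L^2}$. By Lemma \ref{lem:hardy}(3) we also have $|g|_4\le|F|_4$. On the real line $\overline\Phi F=(X+i)|g|^2+(1+X^2)\bar gg'$, and hence
\begin{equation}\label{eq:coerc}
L^{-2}\cE=|g|_2^2+\frac1\pi\|\Lambda^{1/2}g\|_{L^2}^2.
\end{equation}

\begin{lemma}\label{lem:E}
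At each time,
\begin{equation}\label{eq:Eupper}
0\le\cE_{a,L}\lesssim\int_\R\frac{|\hat u(\xi)|^2}{|\xi|+L^{-1}}\,d\xi\lesssim L.
\end{equation}
For $0<\ell\le L$,
\begin{equation}\label{eq:Elower}
\ell\int_{a-L}^{a+L}|f(x+i\ell)|^2\,dx+\ell^2|f(a+i\ell)|^2\lesssim\cE_{a,L}.
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:coerc} is a nonnegative quadratic form in $F$, bounded by $C\|g\|_{H^{1/2}}^2$. Write $F=F_0+\Psi'$, where $F_0$ has frequencies in $[0,1]$ and $\Psi$ has frequencies in $[1,\infty)$. The part $F_0$ contributes $O(\|F_0\|_{L^2}^2)$. For the part $\Psi'$ we have $g=(\Psi-\Psi(i))/(X-i)$, so it contributes $O(\|\Psi\|_{H^{1/2}}^2)$. Thus $L^{-2}\cE\lesssim\|F\|_{H^{-1/2}}^2$, which is \eqref{eq:Eupper}.

For $0<y\le1$, the Poisson formula and Plancherel's theorem give
\[
\int_{-1}^1|g(X+iy)|^2\,dX+y|g(iy)|^2\lesssim|g|_2^2,\qquad y\int_\R|g'(X+iy)|^2\,dX+y^2|g'(iy)|^2\lesssim\|\Lambda^{1/2}g\|_{L^2}^2.
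\]
Take $y=\ell/L$ and use $F=g+(\zeta-i)g'$ to obtain \eqref{eq:Elower}.
\end{proof}

\subsection{Almost conservation of $\cE$}

\begin{proposition}\label{prop:action}
For $1\le t_1<t_2$,
\[
|\cE(t_2)-\cE(t_1)|\lesssim1+\int_{t_1}^{t_2}Q\,dt.
\]
\end{proposition}

\begin{proof}
Define
\[
G:=F(i)+\frac{2\zeta}{1+\zeta^2}\Phi=F(i)+\frac{2\zeta}{\zeta+i}\,g,\qquad G_1:=\Theta'(i)+\frac{2\zeta}{1+\zeta^2}\big(\Theta-\Theta(i)\big).
\]
The function $G$ is holomorphic, with $G(i)=2F(i)$. We have $|\Phi(\zeta)|\lesssim|\zeta+i|^{1/2}\|F\|_{L^2}$. Together with $|g|_4\le|F|_4$ and Lemma \ref{lem:hardy}(2), this gives
\begin{equation}\label{eq:G}
\|G\|_{L^\infty}\lesssim L^{-1/2},\qquad|G|_4+|G'|_4\lesssim Q^{1/4},\qquad|\Theta-\Theta(i)|_2+|G_1|_2\lesssim Q^{1/2}.
\end{equation}
By \eqref{eq:holo},
\[
\partial_t\Phi=-i\Phi-\frac1{2L}\big(\Theta-\Theta(i)\big),\qquad\partial_tG=-iG-\frac1{2L}G_1.
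\]

To justify the computations below, replace $F$ and $\Theta$ by $F(\cdot+i\eta)$ and $\Theta(\cdot+i\eta)$, and build $\Phi,G,G_1$ from these. The shifted functions are smooth in $X$, solve the first equation in \eqref{eq:holo} exactly, and satisfy \eqref{eq:G} uniformly in $0<\eta\le1$. The factor $U^2$ in $N_1$ below is not shifted. We let $\eta\to0$ after integrating in time.

The terms $-iF$ and $-i\Phi$ cancel in the derivative of $\overline\Phi F$, so
\[
\frac1L\dot\cE=-\frac12\Im\av{\overline{(\Theta-\Theta(i))}F+\overline\Phi\,\Theta'}.
\]
We have $\av{(\Theta-\Theta(i))F}=\av{\Phi\Theta'}=0$, since both functions vanish at $i$. So $\Theta-\Theta(i)$ and $\Theta'$ may be replaced by twice their real parts. After an integration by parts we obtain
\begin{equation}\label{eq:Edot}
\frac1L\dot\cE=-2\av{U^2V}+\Im N_1,\qquad N_1:=\av{U^2G}.
\end{equation}
It suffices to show that both terms are negligible. For $\av{U^2V}$ this follows by testing \eqref{eq:prod} for the entropy $U^3/3$ against $P$.

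Next consider $N_2:=\av{F^2\overline G}$. We have $|N_1|+|N_2|\lesssim L^{-3/2}$ and
\[
\dot N_2=-iN_2-\frac1L\av{F\Theta'\overline G}-\frac1{2L}\av{F^2\overline{G_1}}.
\]
The last average is $O(Q)$. For $K(\zeta):=\int_i^\zeta F\Theta'$, Lemma \ref{lem:hardy}(4) gives $|K|_{4/3}\lesssim Q^{3/4}$. Hence by \eqref{eq:G},
\[
|\av{F\Theta'\overline G}|=\Big|\int_\R K\,(P\overline G)'\,dX\Big|\lesssim Q.
\]
So $N_2$ is negligible by Lemma \ref{lem:osc}.

Finally, \eqref{eq:energy} and \eqref{eq:G} give
\[
\dot N_1=-iN_1+\av{2UVG}+O(Q/L)-2\av{G\mu}.
\]
The last term has total variation $\lesssim1/L$. The term $\av{2UVG}=\frac1{2i}\big(2F(i)^3-\overline{N_2}\big)$ is negligible. So $N_1$ is negligible by Lemma \ref{lem:osc}.
\end{proof}

\subsection{Closing the estimates}
Define
\[
E(R,T):=\sup\{\cE_{a,R}(t):a\in\R,\ 1\le t\le T\}.
\]
By \eqref{eq:Eupper}, $E(R,T)\lesssim R$.

\begin{lemma}\label{lem:interp}
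Let $1\le\ell\le L\le R$ and $E=E(R,T)$. For all $a$ and all $1\le t\le T$,
\begin{equation}\label{eq:interp}
Q_{a,L}\lesssim\frac\ell L\cD_{a,L}+\frac{E^2}{L\ell^3},\qquad\int_{a-L}^{a+L}|f|^2\,dx\lesssim(L\ell\,\cD_{a,L})^{1/2}+\frac E\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_\ell(x):=\Re f(x+i\ell)$ be the Poisson average of $u$ at height $\ell$, and let $w(x):=P((x-a)/L)$. For every $\ell\ge1$, Jensen's inequality gives
\begin{equation}\label{eq:high}
\int_\R w|u-u_\ell|^4\,dx\le\frac\ell\pi\iint_{\R^2}w(x)\frac{(u(x)-u(y))^4}{1+(x-y)^2}\,dx\,dy=\frac\ell\pi\cD_{a,L}.
\end{equation}
Cover $\R$ by intervals of length $2R$ and apply \eqref{eq:Elower} at scale $R$ on each. Since $L\le R$, the suprema of $w$ over these intervals have a bounded sum. We get
\[
\int_\R wu_\ell^2\,dx\lesssim\frac E\ell,\qquad\|u_\ell\|_{L^\infty}^2\lesssim\frac E{\ell^2},\qquad|f(a+iL)|^2\lesssim\frac E{L^2}.
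\]
The first two bounds and \eqref{eq:high} control $|U|_4$ and $|U|_2$. By Lemma \ref{lem:hardy}(2), $|F|_p\lesssim|U|_p+|F(i)|$ for $p=2,4$, and \eqref{eq:interp} follows.
\end{proof}

Take $\ell$ to be a small absolute multiple of $L$ in \eqref{eq:interp}. The term with $\cD$ is then absorbed by the left side of \eqref{eq:mono}, which proves the following.

\begin{corollary}\label{cor:mono}
There is an absolute constant $L_0$ such that, if $L_0\le L\le R$ and $1\le t_1\le t_2\le T\le L^5$, then
\begin{equation}\label{eq:closed}
\cM_{a,L}(t_2)+\frac cL\int_{t_1}^{t_2}\cD_{a,L}\,dt\le\cM_{a,L}(t_1)+C\Big(\frac{T\,E(R,T)^2}{L^5}+\frac{\log L}L\Big).
\end{equation}
In particular, taking $R=L$, we have $\int_1^T\cD_{a,L}\,dt\lesssim L$ whenever $T\le L^3$.
\end{corollary}

With $f_0:=u_0+iH[u_0]$, let
\[
\sigma:=T^{-1/3}+\int_\R\frac{|\hat u_0(\xi)|^2}{1+T^{1/3}|\xi|}\,d\xi+\int_{-\infty}^{-T^{1/3}}|f_0|^2\,dx.
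\]
For fixed $u_0\in L^2$, $\sigma\to0$ as $T\to\infty$.

\begin{proposition}\label{prop:low}
Let $0<\theta\le1$ and $R=(T/\theta)^{1/3}$. If $\sigma$ is small enough, depending only on $\theta$, then
\begin{equation}\label{eq:lowgen}
E(R,T)\lesssim\theta^{1/24}T^{1/3}.
\end{equation}
If $u_0\in L^1$, then $E(T,T)\le C(u_0)\log T$ for $T\ge2$.
\end{proposition}

\begin{proof}
The Fourier transform of \eqref{eq:BH} gives $|\hat u(\xi,1)|\le|\hat u_0(\xi)|+|\xi|/2$. We use this for $|\xi|\le1$ in \eqref{eq:Eupper}. Proposition \ref{prop:action} then gives, for any $R\ge2$,
\begin{equation}\label{eq:Ebound}
E(R,T)\lesssim1+\int_\R\frac{|\hat u_0|^2}{|\xi|+R^{-1}}\,d\xi+\sup_a\int_1^TQ_{a,R}\,dt.
\end{equation}
If $u_0\in L^1$, take $R=T$ and use $\hat u_0\in L^\infty$ and $Q_{a,R}\lesssim1/R$. This proves the second assertion.

For the first, let $e:=E(R,T)/R\lesssim1$. By Corollary \ref{cor:mono}, $\int_1^T\cD_{a,R}\,dt\lesssim R$. Insert \eqref{eq:interp} with $L=R$ and $\ell=\eta R$ into \eqref{eq:Ebound}:
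\[
e\lesssim\sigma+\eta+\eta^{-3}\theta e^2\qquad\text{for }R^{-1}\le\eta\le1.
\]
For small $\sigma$, the choice $\eta=\theta^{1/4}$ gives $e\lesssim\theta^{1/4}$. With this bound, the choice $\eta=\theta^{3/8}$ gives $e\lesssim\theta^{3/8}$. Since $R=\theta^{-1/3}T^{1/3}$, this is \eqref{eq:lowgen}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proposition}\label{prop:escape}
Let $L_0\le L\le\rho\le R$, $1\le\ell\le\rho$ and $2\le T\le L^5$. Suppose that $E=E(R,T)$ satisfies $TE^2\le L^5$. Then
\begin{equation}\label{eq:escape}
\cM_{0,L}(T)\lesssim\int_{-\infty}^{-\rho/2}|f_0|^2\,dx+\frac L\rho+\rho\sqrt{\frac\ell T}+\frac E\ell+\frac{TE^2}{L^5}+\frac{\log L}L.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ denote the right side. First, $\phi((x+\rho)/L)\lesssim L/\rho$ for $x\ge-\rho/2$, so $\cM_{-\rho,L}(0)\lesssim\Gamma$. By the last assertion of Proposition \ref{prop:mono} and by \eqref{eq:closed},
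\[
\int_{-\infty}^{-\rho}|f(x,t)|^2\,dx\le2\cM_{-\rho,L}(t)\lesssim\Gamma\qquad\text{for all }1\le t\le T.
\]
Second, \eqref{eq:closed} at scale $\rho$ gives $\int_1^T\cD_{0,\rho}\,dt\lesssim\rho$. So there is $t_1\in[1,T]$ with $\cD_{0,\rho}(t_1)\lesssim\rho/T$. By \eqref{eq:interp},
\[
\int_{-\rho}^{\rho}|f(x,t_1)|^2\,dx\lesssim\rho\sqrt{\frac\ell T}+\frac E\ell\le\Gamma.
\]
Third, $\phi(x/L)\lesssim L/\rho$ for $x\ge\rho$. The three bounds give $\cM_{0,L}(t_1)\lesssim\Gamma$. We conclude by applying \eqref{eq:closed} on $[t_1,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $K\ge2$ and $0<\kappa<1$, and let $L=T^{1/3}$. By Proposition \ref{prop:low} we can choose $\theta\le K^{-3}$ so that $R=\theta^{-1/3}L$ satisfies $E(R,T)\le\kappa L$ once $\sigma$ is small. Apply Proposition \ref{prop:escape} with $\rho=KL$ and $\ell=\kappa^{2/3}L$. For $\sigma$ small in terms of $K$ and $\kappa$, we get
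\[
\cM_{0,T^{1/3}}(T)\lesssim K^{-1}+K\kappa^{1/3}.
\]
Take $K$ large and then $\kappa$ small. This proves that
\begin{equation}\label{eq:uniform}
\cM_{0,T^{1/3}}(T)\to0\quad\text{as }\sigma\to0,\text{ uniformly over all entropy solutions with }\|u_0\|_{L^2}\le1.
\end{equation}
Since $\phi\ge\phi(A)>0$ on $(-\infty,A]$, the $L^2$ statement follows. The $L^\infty$ statement follows from it and \eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Let $\lambda=\epsilon^{-2/3}\ge1$. The solution $\lambda u^\epsilon(x/\lambda,t)$ has datum $\lambda^{-1/2}u_0(x/\lambda)$, whose $L^2$ norm is that of $u_0$. For this datum and $T=\tau\lambda^3$, the two integrals in $\sigma$ equal those for $u_0$ and $T=\tau$. So $\sigma\to0$ as $\tau\to\infty$, uniformly in $\epsilon$. The corollary follows from \eqref{eq:uniform} by scaling back.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
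Here constants may depend on $u_0$, and $T$ is large. We use Proposition \ref{prop:escape} with $R=T$, so that $E\lesssim\log T$ by Proposition \ref{prop:low}.

For the first assertion we may assume $\lambda(T)\ge T^{1/3}$. Take $L=\lambda(T)$, $\rho=KL$ and $\ell=K\log T$. Then \eqref{eq:escape} gives $\limsup_{T\to\infty}\cM_{0,L}(T)\lesssim1/K$, and $K$ is arbitrary.

Now let $(1+|x|)u_0\in L^2$. Then $u_0\in L^1$ and $xH[u_0]=H[xu_0]+\frac1\pi\int u_0$. Hence $\int_{-\infty}^{-\rho/2}|f_0|^2\lesssim1/\rho$. Take $L=T^{2/9}$, $\rho=T^{1/3}$ and $\ell=T^{1/9}$. Every term in \eqref{eq:escape} is then $O(T^{-1/9}\log^2T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Fix $\theta>0$. For large $T$ we have $\lambda(t)\le\theta T$ on $[1,T]$.

First take $a=-\theta T$ and $L=R=T^{1/2}$. Then $\cM_{a,L}(1)\to0$ as $T\to\infty$ by dominated convergence, and the errors in \eqref{eq:closed} tend to zero. By \eqref{eq:point}, $u\to0$ uniformly on $\{x<-\theta T,\ 1\le t\le T\}$.

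Next take $a=0$ and $L=\theta T$. By Corollary \ref{cor:mono}, $\int_1^T\cD_{0,L}\,dt\lesssim\theta T$. For every $\ell\ge1$ we have $|u_\ell|\lesssim\ell^{-1/2}$, so \eqref{eq:high} and \eqref{eq:point} give
\[
\|u(\cdot,t)\|_{L^\infty(-L,L)}\lesssim(\ell\,\cD_{0,L})^{1/12}+\ell^{-1/6}.
\]
The upper limit of the average in the theorem is therefore $\lesssim(\ell\theta)^{1/12}+\ell^{-1/6}$. Let $\theta\to0$ and then $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
Suppose $\psi\ne0$. By Theorem \ref{thm:main}, $c>0$. By Lemma \ref{lem:point}, $\psi$ is bounded, and $\mu=0$ because the energy is constant. By \eqref{eq:prod} all entropy inequalities are equalities. So the reflection $(x,t)\mapsto(-x,-t)$ gives another entropy solution, and \eqref{eq:oneside} holds with absolute values. The moving averages of $\psi$ then converge uniformly. Thus $\psi$ is uniformly continuous and tends to zero at infinity.

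Let $\vartheta:=(\psi-c)^2/2$. The equation reads $\vartheta'=H[\psi]$. Hence $\vartheta-c^2/2\in H^1(\R)$ and $\Lambda\vartheta=-\psi$.

We claim that $\psi\le c$. Otherwise let $I=(x_1,x_2)$ be a component of $\{\psi>c\}$. It is bounded and $\vartheta$ vanishes at its endpoints, so $\vartheta_I:=\vartheta\mathbf 1_I\in H^1(\R)$. On $I$,
\[
\Lambda\vartheta_I=k-\psi,\qquad k(x):=\frac1\pi\int_{\R\setminus I}\frac{\vartheta(y)}{(x-y)^2}\,dy,
\]
and $k$ is convex because $\vartheta\ge0$.

Suppose that $\lim_{x\downarrow x_1}k(x)>c$. Then $\Lambda\vartheta_I\ge\eta>0$ on some interval $(x_1,x_3)\subset I$. The function $\beta:=\eta\sqrt{((x-x_1)(x_3-x))_+}$ satisfies $\Lambda\beta=\eta$ there. Testing $\Lambda(\beta-\vartheta_I)$ against $(\beta-\vartheta_I)_+\in H^{1/2}$, which vanishes outside $(x_1,x_3)$, gives $\vartheta_I\ge\beta$. This is impossible, since $\vartheta_I\in H^1$ implies $\vartheta_I(x)=o(\sqrt{x-x_1})$.

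The same argument applies at $x_2$. By convexity $k\le c$ on $I$, so $\Lambda\vartheta_I<0$ on $I$. This contradicts $\int\vartheta_I\Lambda\vartheta_I\ge0$ and proves the claim.

Finally, $\mu=0$ means that $(\psi^3/3-c\psi^2/2)'=\psi H[\psi]$. Test this against $L\phi(x/L)$ and use \eqref{eq:J} with $f=\cC[\psi]$:
\[
\int_\R P\Big(\frac xL\Big)\Big(\frac{\psi^3}3-\frac{c\psi^2}2\Big)dx=\frac L2\Im\int_{i\infty}^{iL}f^2\,d\zeta.
\]
Since $f=i\,\cC[\vartheta-c^2/2]'$, we have $|f(iy)|\le C(\psi)y^{-3/2}$. The right side thus tends to zero as $L\to\infty$, and $\int\psi^2(\psi/3-c/2)\,dx=0$. As $\psi\le c$ and $c>0$, this forces $\psi=0$.
\end{proof}

\appendix
\section{Hardy space lemmas}\label{ap:hardy}
The map $\zeta\mapsto(\zeta-i)/(\zeta+i)$ sends $P\,dX$ to normalized arc length on the unit circle. Let $\mathcal H^p$ be the pullback of the Hardy space of the disc, with norm $|\cdot|_p$. It contains the bounded holomorphic functions and the usual Hardy space of exponent $p$ of the half-plane. For $p<2$ it also contains the holomorphic functions which are $O(|\zeta+i|^{1/2})$.

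\begin{lemma}\label{lem:hardy}
The following statements hold.
\begin{enumerate}
\item If $G\in\mathcal H^1$, then $\av G=G(i)$.
\item If $1<p<\infty$ and $G\in\mathcal H^p$, then $|G-G(i)|_p\le C_p|\Re G|_p$.
\item If $G\in\mathcal H^p$ and $\chi$ is a holomorphic self-map of the half-plane with $\chi(i)=i$, then $|G\circ\chi|_p\le|G|_p$.
\item If $G_1\in\mathcal H^4$, $G_2\in\mathcal H^2$ and $K(\zeta)=\int_i^\zeta G_1G_2'$, then $|K|_{4/3}\lesssim|G_1|_4\,|G_2-G_2(i)|_2$.
\end{enumerate}
\end{lemma}

The first three are the mean value property, the theorem of M. Riesz and Littlewood's subordination theorem \cite{D}. The fourth is Calder\'on's estimate \cite{C}, stated on the disc. Indeed, the Lusin area function of $K$ is at most the nontangential maximal function of $G_1$ times the area function of $G_2$. The bound then follows from H\"older's inequality and the characterizations of Hardy norms by these two functions.

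\end{document}
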